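\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}_n}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Universal limit laws for graph parameters of\\ hyperbolic random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be the random geometric graph on a Poisson process with $n$ points on average in a ball of $d$-dimensional hyperbolic space, with radial parameter $\alpha>1/2$, so that the degree tail has exponent $2\alpha$. We study $f(\G)$ for an arbitrary graph parameter $f$ which is additive over components and changes by a bounded amount when an edge is added. No locality is assumed. The class contains the independence, matching and domination numbers, the maximum cut, the number of components, Potts free energies and linear eigenvalue statistics.

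For $\alpha\in(1/2,1]$ and every $d\ge2$, we show that $f(\G)$ fluctuates, at the scale set by the largest degrees, like a sum of independent contributions of the vertices. Under a one-sided condition on vertex splitting, met by all these examples, the centred value of $f(\G)$ is asymptotically a constant multiple of the centred number of edges. When the constant is non-zero, the limit law is $2\alpha$-stable for $\alpha<1$, and for $\alpha=1$ it is normal but carries only half of the variance. For $d\in\{2,3\}$ we prove variance asymptotics and a central limit theorem for every $f$ in the class when $\alpha>1$, and for all $\alpha>1/2$ when deleting a vertex changes $f$ by a bounded amount.
\end{abstract}

\section{Introduction and main results}

\subsection{Hyperbolic random geometric graphs}

This paper concerns the random graph which Krioukov et al.~\cite{KPKVB} proposed as a geometric model of complex networks, taken in arbitrary dimension as in \cite{OY}. Fix an integer $d\ge2$ and constants $\alpha>1/2$ and $\nu>0$, and write
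\[
m:=d-1,\qquad a:=2\alpha .
\]
For $n>\nu$ define $R$ by $n=\nu e^{mR/2}$. Let $\mathcal D_R$ be the ball of radius $R$ about the origin in $d$-dimensional hyperbolic space of curvature $-1$. Let $\Pn$ be the Poisson process on $\mathcal D_R$ with $n$ points on average, each having a uniform direction and an independent radius whose density on $[0,R]$ is proportional to $\sinh^m(\alpha r)$. The graph $\G$ has vertex set $\Pn$, and two vertices are adjacent when their hyperbolic distance is at most $R$.

A point $p$ at radius $r(p)$ has \emph{weight}
\[
w(p):=e^{m(R-r(p))/2}\in[1,n/\nu].
\]
Its mean degree is of order $w(p)$, and a fraction of about $w^{-a}$ of the points have weight above $w$. Thus $\G$ is sparse, and its degree distribution has a bounded second moment exactly when $\alpha>1$. We refer to vertices of large weight as \emph{hubs}.

Fountoulakis and Yukich \cite{FY} studied two statistics of $\G$ for $d=2$. They found that the variance of the number of isolated vertices has order $n^{3-2\alpha}$, $n\log n$ or $n$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The standardised count is asymptotically normal in the last case and not in the first. By contrast, the number of extreme points is asymptotically normal for all $\alpha>1/2$. They asked what happens for $\alpha\le1$ and in higher dimensions, and how normality is related to the moments of the degree distribution.

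Both of their statistics are sums of local scores. Most quantities of interest in a network are not: they solve an optimisation problem on the whole graph, or depend on its spectrum. We show that the two kinds of behaviour found in \cite{FY} extend to these quantities, and we identify the limit laws.

\subsection{Main results}

A \emph{parameter} is a real function $f$ on finite simple graphs which is invariant under isomorphism and additive, meaning that $f(G\sqcup H)=f(G)+f(H)$. In the following definitions $K$ is a constant which does not depend on the graph.

\begin{itemize}
\item $f$ is \emph{edge-Lipschitz} if adding an edge changes it by at most $K$. After increasing $K$ to cover the value of $f$ on a single vertex, this gives
\begin{equation}\label{deglip}
|f(G)-f(G-v)|\le K(1+\deg v).
\end{equation}
\item $f$ is \emph{vertex-Lipschitz} if $|f(G)-f(G-v)|\le K$. Such an $f$ is edge-Lipschitz.
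\item To \emph{split} a vertex is to replace it by two non-adjacent vertices and give each of its edges to exactly one of them. We call $f$ \emph{regular} if it is a linear combination of edge-Lipschitz parameters, each of which decreases by at most $K$ when a vertex is split.
\item $f$ is \emph{local} if \eqref{deglip} holds and, for some fixed $J$, the difference $f(G)-f(G-v)$ is determined by the subgraph induced on the vertices within graph distance $J$ of $v$, rooted at $v$.
\end{itemize}

Put $F_n:=f(\G)$, and let $D_pF_n$ be the change in $F_n$ when the point $p$ is added to $\Pn$. By rotation invariance, $h_n(w):=\E[D_pF_n]$ depends on $p$ only through its weight $w$. Proposition \ref{prop:hub} shows that for regular $f$ the \emph{hub constant}
\[
c_f:=\lim_{w\to\infty,\ w/n\to0}\frac{h_n(w)}{w}
\]
exists. For the number of edges $e(G)$ it equals
\[
\kappa:=\frac{\lambda V_ma}{a-1},\qquad\text{where}\quad\lambda:=\frac{2^m\nu}{\vol(\mathbb S^m)}
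\]
and $V_m$ is the volume of the unit ball of $\R^m$.

Let $N$ be a standard normal variable. For $\alpha=1$ put $b_n:=\sqrt{n\log n}$ and $Z_1:=N$. For $\alpha\in(1/2,1)$ put $b_n:=n^{1/a}$, and let $Z_\alpha$ be the centred $a$-stable variable with
\[
\log\E [e^{itZ_\alpha}]=\int_0^\infty(e^{itu}-1-itu)\,au^{-a-1}\,du .
\]
The first theorem says that when the degrees have an unbounded second moment, one random variable drives the fluctuations of all regular parameters.

\begin{theorem}\label{thm:heavy}
Let $d\ge2$ and $\alpha\in(1/2,1]$, and let $f$ be edge-Lipschitz.
\begin{enumerate}
\item[(i)] With $H_n:=\sum_{p\in\Pn}h_n(w(p))$ we have
\[
\E\big|(F_n-\E F_n)-(H_n-\E H_n)\big|=o(b_n).
\]
\item[(ii)] If $f$ is regular, then
\begin{equation}\label{transfer}
\E\Big|(F_n-\E F_n)-\frac{c_f}{\kappa}\big(e(\G)-\E e(\G)\big)\Big|=o(b_n)
\end{equation}
and
\begin{equation}\label{stable}
\frac{F_n-\E F_n}{b_n}\tod c_fZ_\alpha .
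\end{equation}
\end{enumerate}
\end{theorem}

The three growth rates of the variance found in \cite{FY} are also universal.

\begin{theorem}\label{thm:var}
Let $d\ge2$, and let $f$ be regular with $c_f\ne0$. Then
\[
\Var F_n=\begin{cases}
\Theta(n^{3-2\alpha})&\alpha\in(1/2,1),\\
(2c_f^2+o(1))\,n\log n&\alpha=1,\\
\Theta(n)&\alpha\in(1,\infty).
\end{cases}
\]
Consequently $(F_n-\E F_n)/\sqrt{\Var F_n}$ converges in distribution to $0$ when $\alpha<1$, and to $N/\sqrt2$ when $\alpha=1$.
\end{theorem}

The third theorem treats the cases in which hubs do not dominate. Parts (a) and (b) require neither locality nor regularity, and they hold whether or not $\G$ has a giant component.

\begin{theorem}\label{thm:clt}
Assume one of the following:
\begin{enumerate}
\item[(a)] $d\in\{2,3\}$, $\alpha>1$, and $f$ is edge-Lipschitz;
\item[(b)] $d\in\{2,3\}$, $\alpha>1/2$, and $f$ is vertex-Lipschitz;
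\item[(c)] $d\ge2$, $\alpha>1$, and $f$ is local.
\end{enumerate}
Then there is $\sigma\in[0,\infty)$ such that
\[
\frac{\Var F_n}{n}\to\sigma^2\qquad\text{and}\qquad\frac{F_n-\E F_n}{\sqrt n}\tod\sigma N .
\]
If $f$ is non-zero on some complete graph, then $\sigma>0$.
\end{theorem}

The hypotheses are easy to check. Write $\mathbf A_G$ and $\mathbf L_G$ for the adjacency matrix and the Laplacian of $G$. For $q\ge2$ and $\beta\neq0$, the Potts free energy of $G=(V,E)$ is $\log\sum_{s\in\{1,\dots,q\}^V}\exp(\beta\,\#\{uv\in E:s_u=s_v\})$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] The following parameters are regular with $c_f\ne0$: the numbers of edges, of isolated vertices and of components, the domination number, the size of a maximum cut, the Potts free energy, and $\tr\phi(\mathbf L_G)$ for bounded non-decreasing $\phi$ with $\phi(1)>\phi(0)$. Each has a non-degenerate stable limit for $\alpha<1$ and a non-degenerate normal limit for $\alpha=1$, in every dimension. Each has a non-degenerate normal limit for $\alpha>1$ when $d\in\{2,3\}$.
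\item[(ii)] The following parameters are vertex-Lipschitz: the independence, matching, clique cover and feedback vertex numbers, the logarithm of the number of independent sets, the rank of $\mathbf A_G$, and $\tr\phi(\mathbf A_G)$ for $\phi$ of bounded variation. When $d\in\{2,3\}$, each has a normal limit at scale $\sqrt n$ for every $\alpha>1/2$. The limit is non-degenerate, provided in the last example that $\phi(0)\ne0$ or $\phi(1)+\phi(-1)\ne0$.
\end{enumerate}
\end{corollary}

The proofs of Theorems \ref{thm:heavy} and \ref{thm:var} rest on a law of large numbers for the cost of inserting one hub. At the price of a small proportion of its edges, the part of $\G$ near a hub can be cut into independent pieces of bounded mean size. This is the device used to estimate parameters of hyperfinite graphs \cite{Elek}. The cost of the hub is then a function of many independent pieces, so it is concentrated. It is not a sum over the pieces, since the hub ties them together. Splitting the hub shows that its mean is subadditive, which produces $c_f$. The Poincar\'e inequality turns this statement about one point into a statement about the whole graph.

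For Theorem \ref{thm:clt} we cut $\mathcal D_R$ into cones and compare $F_n$ with the sum of the values of $f$ on the cones. In cases (a) and (b), a cone with $v$ points on average can be separated from the rest at a cost of order $\sqrt v$. For $d=3$ this is the same order as the fluctuations inside the cone, so the cost cannot simply be neglected. We use the bound on many scales at once. On some scale the error of the comparison is nearly a sum of small independent terms. Such a sum has Gaussian tails, which is incompatible with a bound of order $\sqrt v$ unless its variance is small.

\medskip
\noindent{\bf Remarks.} (i) The number of isolated vertices is both regular and local. So in every dimension its standardised version converges to $N$ exactly when $\alpha>1$, and its limit law for $\alpha\le1$ is \eqref{stable}. This special case answers the questions about isolated vertices in Remarks (ii), (iv) and (v) of \cite{FY}. The link with the degree distribution sought in their Remark (vi) is \eqref{transfer}.

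\smallskip\noindent
(ii) Hirsch, Nam and Otto \cite[Section 6.3]{HNO} conjecture stable fluctuations for linear eigenvalue statistics of hyperbolic random graphs whose degrees have an infinite second moment. The answer depends on the statistic. For $\alpha<1$ the limit is stable for $\tr\mathbf A_G^2=2e(G)$ and for the Laplacian statistics in Corollary \ref{cor}(i). For adjacency statistics with a test function of bounded variation and $d\in\{2,3\}$, it is normal.

\smallskip\noindent
(iii) Each class of parameters is a vector space, so the Cram\'er--Wold device gives joint limit laws. For $\alpha\le1$ the joint limit in \eqref{stable} of any finite family of regular parameters is supported on a line.

\smallskip\noindent
(iv) The limit \eqref{stable} also holds for $n$ independent points in place of $\Pn$. By \eqref{deglip}, adding one point to $k$ others changes $f$ by $O(1+k/n)$ in mean. The two models can therefore be coupled so that the values of $f$ differ by $O(\sqrt n)=o(b_n)$ in $L^1$.

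\smallskip\noindent
(v) Three cases are left open. For $d\ge4$ we obtain limits at scale $\sqrt n$ only for local parameters, because separating a cone then costs more than $\sqrt v$. For $\alpha\le1$, a regular parameter which has $c_f=0$ and is not vertex-Lipschitz is only shown to have fluctuations $o(b_n)$. Finally, we do not treat the soft version of the model.

\medskip
\noindent{\bf Notation and terminology.} Limits are taken as $n\to\infty$ unless stated otherwise, and $n$ is assumed large. The letters $C$ and $c$ denote positive constants which depend only on $d,\alpha,\nu$ and $f$, and may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm of a random variable and $p\sim p'$ for adjacency.

\subsection{Earlier work on $\G$ and on graph parameters}

For $d=2$, the power law for the degrees was proved in \cite{GPP}. A giant component exists for $\alpha<1$ and not for $\alpha>1$ \cite{BFM}, and its size obeys a law of large numbers \cite{FM}. Small vertex separators were constructed in \cite{BFK}, and Lemma \ref{lem:cut}(ii) below is a version of that idea.

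Apart from \cite{FY}, the distributional results closest to ours concern subgraph counts. Owada and Yogeshwaran \cite{OY} prove central limit theorems for counts of trees. Hirsch, Owada and Tong \cite{HOT} prove stable and Fr\'echet limit theorems for subgraph functionals. We know of no earlier limit law on $\G$ for the optimisation problems, free energies or non-polynomial spectral statistics in Corollary \ref{cor}.

Additive edge-Lipschitz parameters are a standard class for graphs with given degrees. Salez \cite{Salez} proves laws of large numbers under a concavity assumption, and Athreya and Yogeshwaran \cite{AY} prove central limit theorems in the subcritical case. For Euclidean random geometric graphs, Penrose and Yukich \cite{PY} obtain a central limit theorem for the independence number below the percolation threshold, and Mitsche and Penrose \cite{MP} obtain laws of large numbers for many parameters at all densities.

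Playing Gaussian fluctuations against a boundary term of the same order is the idea of Aizenman and Wehr \cite{AW}. Dario, Harel and Peled \cite{DHP} developed it over many scales for planar spin systems. Su \cite{Su} has recently given a boundary comparison method for Gaussian fluctuations in planar Euclidean optimisation. Proposition \ref{prop:multi} belongs to this circle of ideas. We prove it in full, and claim no priority for the underlying planar mechanism.

\section{Auxiliary results}

\subsection{Positions and weights}

Let $S_n\subset\R^d$ be the Euclidean sphere of radius $\rho_n:=e^{R/2}/2$, with its volume measure and its geodesic distance $|x-x'|$. We record a point of $\mathcal D_R$ as $p=(x,w)$, where the \emph{position} $x\in S_n$ gives its direction and $w$ is its weight. Since $\vol(S_n)=n/\lambda$, the intensity measure of $\Pn$ has the form
\[
\mu_n(dp)=\lambda g_n(w)\,dx\,dw
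\]
for a probability density $g_n$ on $[1,n/\nu]$. The next lemma is proved in Appendix \ref{app:geo}. For $d=2$ these coordinates are essentially those of \cite{FM,FY}.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(i)] Uniformly in $w$,
\[
g_n(w)=(1+o(1))\,aw^{-a-1}\big(1-(\nu w/n)^{2a/m}\big)^m .
\]
In particular $g_n(w)\le Cw^{-a-1}$.
\item[(ii)] There is a function $t_n$ such that $(x,w)\sim(x',w')$ if and only if $|x-x'|\le t_n(w,w')$. It satisfies $t_n(w,w')\le4(ww')^{1/m}$. For any $\delta_n\to0$, we have $t_n(w,w')^m=(1+o(1))ww'$ uniformly over $ww'\le\delta_nn$.
\end{enumerate}
\end{lemma}

A cap of radius $t$ has volume at most $Ct^m$. Hence, for $p=(x,w)$ and $L\ge1$,
\begin{equation}\label{nbrs}
\mu_n\{p'\sim p:\ w(p')\ge L\}\le CwL^{1-a}.
\end{equation}
In particular the degree of an added point $p$ is Poisson with mean at most $Cw$. If $w=o(n)$, dominated convergence gives
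\begin{equation}\label{meandeg}
\mu_n\{p'\sim p\}=(1+o(1))\,\lambda V_m\,w\int_1^\infty u\cdot au^{-a-1}du=(\kappa+o(1))w .
\end{equation}

\subsection{Variance bounds}

We use the Mecke formula \cite[Theorem 4.4]{LP} to compute means of sums over $\Pn$. For a square integrable functional $U$ of a Poisson process with intensity measure $\mu$, the Fock space representation and the Poincar\'e inequality \cite[Theorems 18.6 and 18.7]{LP} give
\begin{equation}\label{poinc}
\int(\E D_pU)^2\mu(dp)\le\Var U\le\int\E[(D_pU)^2]\,\mu(dp).
\end{equation}
All our parameters satisfy \eqref{deglip}. So $|f(G)|\le Kk^2$ when $G$ has $k$ vertices, $F_n$ has moments of all orders, and by \eqref{nbrs}
\begin{equation}\label{fourth}
\E[(D_pF_n)^4]\le Cw(p)^4 .
\end{equation}

\begin{lemma}\label{lem:lower}
If $f$ satisfies \eqref{deglip} and is non-zero on some complete graph, then $\Var F_n\ge cn$.
\end{lemma}

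\begin{proof}
Write $\mathsf K_j$ for the complete graph on $j$ vertices, and let $f(\mathsf K_j)\ne0$. Additivity gives $f(\mathsf K_0)=0$. Choose at least $cn$ positions $x_i$ at mutual distance at least $17$, and put
\[
U_i:=\{(x,w):\ |x-x_i|\le1/4,\ w\le2\}.
\]
By Lemma \ref{lem:geo}, any two points of $U_i$ are adjacent, there is no edge between different sets $U_i$, and $c\le\mu_n(U_i)\le C$.

Call $i$ \emph{free} if no point of $\Pn$ outside $\bigcup_kU_k$ is adjacent to any location in $U_i$. Such a point would satisfy $|x-x_i|\le1/4+4(2w)^{1/m}$, and this region has measure at most $C$. So $i$ is free with probability at least $c$.

Condition on the points outside $\bigcup_kU_k$, and let $N_i$ be the number of points in $U_i$. Then $F_n$ is the sum of the independent variables $f(\mathsf K_{N_i})$ over free $i$, plus a term independent of them. Each of these variables has variance at least $\P(N_i=0)\P(N_i=j)f(\mathsf K_j)^2\ge c$. The mean of the conditional variance is thus at least $cn$.
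\end{proof}

\section{Preparing for the proof of Theorem \ref{thm:heavy}}

This section proves the law of large numbers for the cost of a hub.

\begin{proposition}\label{prop:hub}
Let $d\ge2$ and $\alpha>1/2$, and let $f$ be edge-Lipschitz. Let $n\to\infty$ along any sequence, and let $p=p_n$ have weight $w=w_n$, where $w\to\infty$ and $w/n\to0$. Then
\[
\Var[D_pF_n]=o(w^2).
\]
If $f$ is regular, then $h_n(w)/w$ converges to a constant $c_f$ which does not depend on the sequence.
\end{proposition}

\subsection{Cutting the graph around a hub}

A \emph{piece} is a pair $(\Gamma,S)$, where $\Gamma$ is a finite graph and $S$ is a set of its vertices. Given a finite family of pieces $(\Gamma_i,S_i)$, let $\Gamma^*$ be obtained from $\bigsqcup_i\Gamma_i$ by adding an apex joined to all vertices of $\bigsqcup_iS_i$. Put
\[
\Psi\big((\Gamma_i,S_i)_i\big):=f(\Gamma^*)-\sum_if(\Gamma_i).
\]
Deleting the edges between the apex and $S_i$ detaches $\Gamma_i$. Therefore
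\begin{equation}\label{piece}
\text{removing the piece }(\Gamma_i,S_i)\text{ changes }\Psi\text{ by at most }K|S_i|.
\end{equation}

Fix $A,L,\ell\ge1$. Use the exponential map at the position of $p$ to identify the cap of radius $(Aw)^{1/m}+\sqrt m\,\ell$ with a ball about $0$ in $\R^m$. This radius is $o(\rho_n)$. So the map preserves distances from $0$, and distorts other distances and volumes by a factor $1+o(1)$.

Let $\mathcal Q$ be the set of cubes $Q=\ell(z+[0,1)^m)$, $z\in\mathbb Z^m$, for which
\[
s_Q:=|\ell z|^m/w\le A .
\]
Counting lattice points in balls shows that
\begin{equation}\label{count}
|\mathcal Q|=(1+o(1))V_mA\ell^{-m}w,
\end{equation}
and that the empirical distribution of the numbers $s_Q$ converges to the uniform law on $[0,A]$.

Call a point of $\Pn$ \emph{light} if its weight is at most $L$ and its position lies in a cube of $\mathcal Q$. Let $\Gamma_Q$ be the subgraph of $\G$ induced on the light points in $Q$, and let $S_Q$ be the set of those which are adjacent to $p$. The pieces $(\Gamma_Q,S_Q)$ are independent. Write $\Psi_n$ for the value of $\Psi$ on this family.

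\begin{lemma}\label{lem:hubcut}
For large $n$ we have $\E|D_pF_n-\Psi_n|\le\eps w$, where
\[
\eps:=C\big(A^{1-a}+AL^{1-a}+AL^{2/m}\ell^{-1}\big)
\]
and $C$ does not depend on $A$, $L$ or $\ell$.
\end{lemma}

\begin{proof}
Let $X$ be the number of edges of $\G$ which have a light endpoint and belong to no $\Gamma_Q$. Let $Y$ be the number of neighbours of $p$ which are not light. Delete these $X$ edges, and the $Y$ corresponding edges at $p$. What remains of $\G$ is $\bigsqcup_Q\Gamma_Q\sqcup G'$ for some graph $G'$. What remains of $\G+p$ is $\Gamma^*\sqcup G'$, with $p$ as the apex. By additivity,
\[
|D_pF_n-\Psi_n|\le K(2X+Y).
\]

A neighbour of $p$ outside the cubes is at distance at least $(Aw)^{1/m}/2$ from $p$, so its weight is at least $8^{-m}A$ by Lemma \ref{lem:geo}(ii). Hence \eqref{nbrs} gives $\E Y\le Cw(L^{1-a}+A^{1-a})$.

The mean total weight of the light points is at most $CAw$. By \eqref{nbrs}, the mean number of edges from light points to points of weight above $L$ is at most $CAwL^{1-a}$. Every other edge counted by $X$ has length at most $4L^{2/m}$ and leaves the cube of a light endpoint. That endpoint lies within Euclidean distance $5L^{2/m}$ of the boundary of its cube. Such positions have total volume at most $CAwL^{2/m}/\ell$. By \eqref{nbrs} with $L=1$, the mean number of edges at points with these positions has a bound of the same form.
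\end{proof}

Since $a>1$, we can make $\eps$ as small as we wish by choosing first $A$, then $L$, and then $\ell$.

\subsection{Concentration}

The number of vertices of $\Gamma_Q$ is Poisson with mean at most $C\ell^m$. By \eqref{piece} and the Efron--Stein inequality \cite{ES}, $\Var\Psi_n=O(|\mathcal Q|)=O(w)$ for fixed $A,L,\ell$. Lemma \ref{lem:hubcut} now gives
\[
\limsup\,w^{-1}\E|D_pF_n-h_n(w)|\le2\eps .
\]
As $\eps$ is arbitrary, $(D_pF_n-h_n(w))/w\to0$ in $L^1$. These variables are bounded in $L^4$ by \eqref{fourth}, so they converge to $0$ in $L^2$. This is the first assertion of Proposition \ref{prop:hub}.

\subsection{Existence of the hub constant}

By linearity we may assume that $f$ decreases by at most $K$ when a vertex is split. Keep $A,L,\ell$ fixed. Consider the Poisson process on $[0,\ell)^m\times[1,L]$ with intensity $\lambda au^{-a-1}dx\,du$. Join $(x,u)$ to $(x',u')$ when $|x-x'|^m\le uu'$, and let $S$ consist of the points with $u\ge s$. Denote the law of the resulting piece by $\pi_s$. Let $\pi$ be the average of $\pi_s$ over $s$ uniform in $[0,A]$, and let $\psi(k)$ be the mean of $\Psi$ on $k$ independent pieces of law $\pi$.

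\begin{lemma}\label{lem:fekete}
The ratio $\psi(k)/k$ has a finite limit $\gamma$ as $k\to\infty$, and $\E\Psi_n=\gamma|\mathcal Q|+o(w)$.
\end{lemma}

\begin{proof}
Take $k+k'$ pieces. Split the apex so that one new vertex receives its edges to the first $k$ pieces and the other receives the rest. The resulting graph is the disjoint union of the graphs $\Gamma^*$ of the two subfamilies. Hence
\[
\psi(k+k')\le\psi(k)+\psi(k')+K .
\]
By \eqref{piece} we have $|\psi(k)|=O(k)$. Fekete's lemma, applied to $\psi+K$, gives the limit $\gamma$.

We next show that, uniformly in $Q$, the law of $(\Gamma_Q,S_Q)$ is within total variation distance $o(1)$ of $\pi_{s_Q}$. By Lemma \ref{lem:geo}(i), the intensity of the light points in $Q$ is $(1+o(1))\lambda au^{-a-1}$. So they can be coupled with the flat process to agree, up to translation, with probability $1-o(1)$. By Lemma \ref{lem:geo}(ii), adjacency between light points is the condition $|x-x'|^m\le(1+o(1))uu'$. Since $wL=o(n)$, adjacency to $p$ is the condition $|x|^m\le(1+o(1))wu$. For $x\in Q$ we have $|x|^m/w=s_Q+o(1)$, so this reads $u\ge s_Q+o(1)$. The probability that one of these error terms changes an adjacency is $o(1)$, which proves the claim.

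Also, $\pi_s$ and $\pi_{s'}$ are within total variation distance $\lambda a\ell^m|s-s'|$, a bound on the mean number of points with weight between $s$ and $s'$.

Now take $|\mathcal Q|$ independent uniform variables on $[0,A]$, and match them in increasing order with the numbers $s_Q$. Both empirical distributions converge to the uniform law, so the largest difference within a matched pair tends to $0$ in probability. Given the uniform variables, couple each $(\Gamma_Q,S_Q)$ optimally with a piece of law $\pi_s$, where $s$ is matched to $s_Q$, independently over $Q$. Each coupled pair differs with probability $o(1)$, uniformly in $Q$. Up to their order, the new pieces are independent with law $\pi$. The sizes of all pieces have bounded second moments. So \eqref{piece} and the Cauchy--Schwarz inequality give $\E\Psi_n=\psi(|\mathcal Q|)+o(|\mathcal Q|)$.
\end{proof}

By \eqref{count} and Lemmas \ref{lem:hubcut} and \ref{lem:fekete},
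\[
\limsup\big|h_n(w)/w-\gamma V_mA\ell^{-m}\big|\le\eps .
\]
The number $\gamma V_mA\ell^{-m}$ does not depend on the sequence, and $\eps$ can be made arbitrarily small. Hence $h_n(w)/w$ converges, with the same limit for all sequences. This completes the proof of Proposition \ref{prop:hub}.\qed

\section{Proof of Theorems \ref{thm:heavy} and \ref{thm:var}}

Let $k_n(w)$ stand for $h_n(w)$, or for $c_fw$ if $f$ is regular. Put
\[
U:=F_n-\sum_{p\in\Pn}k_n(w(p)).
\]
For $p$ of weight $w$ we have $D_pU=D_pF_n-k_n(w)$, so $\E[(D_pU)^2]\le Cw^2$ by \eqref{fourth}. Proposition \ref{prop:hub} holds along every sequence. Therefore, for every $\eps>0$, there are $w_0\ge1$ and $\delta\in(0,1/(2\nu))$ such that
\begin{equation}\label{unif}
\E[(D_pU)^2]\le\eps w^2\qquad\text{whenever }w_0\le w\le\delta n .
\end{equation}

\subsection{Reduction to a sum over the points}

We show that for $\alpha\in(1/2,1]$,
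\begin{equation}\label{Usmall}
\E|U-\E U|=o(b_n).
\end{equation}

Let $\alpha=1$. By \eqref{poinc} and \eqref{unif},
\[
\Var U\le Cn\Big(\log w_0+\eps\log n+\log\frac1{\nu\delta}\Big).
\]
As $\eps$ is arbitrary,
\begin{equation}\label{Uvar}
\Var U=o(n\log n),
\end{equation}
and \eqref{Usmall} follows.

Let $\alpha<1$. Fix a large $A$, and let $U'$ be the value of $U$ on the points of weight at most $Ab_n$. Deleting the other points one at a time, and using \eqref{deglip}, \eqref{nbrs} and the Mecke formula, we get
\[
\E|U-U'|\le Cn\int_{Ab_n}^\infty w^{-a}dw\le CA^{1-a}b_n .
\]
The event that no weight exceeds $Ab_n$ has probability at least $\exp(-CA^{-a})\ge1/2$. Conditionally on it, $\Pn$ has the law of the truncated process. Hence $\E[(D_pU')^2]\le2\E[(D_pU)^2]$ when $w(p)\le Ab_n$. Since $Ab_n\le\delta n$ for large $n$, \eqref{poinc} and \eqref{unif} give
\[
\Var U'\le Cn\big(w_0^{2-a}+\eps(Ab_n)^{2-a}\big)=o(b_n^2)+C\eps A^{2-a}b_n^2 .
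\]
Here we used $nb_n^{-a}=1$ and $n=o(b_n^2)$. Letting $\eps\to0$ shows that $\Var U'=o(b_n^2)$. Thus $\limsup\E|U-\E U|/b_n\le CA^{1-a}$, and \eqref{Usmall} follows on letting $A\to\infty$.

With $k_n=h_n$, the estimate \eqref{Usmall} is Theorem \ref{thm:heavy}(i). With $k_n(w)=c_fw$ it reads
\begin{equation}\label{toW}
\E\big|(F_n-\E F_n)-c_f(W_n-\E W_n)\big|=o(b_n),\qquad W_n:=\sum_{p\in\Pn}w(p).
\end{equation}
The number of edges is regular, with hub constant $\kappa$ by \eqref{meandeg}. Applying \eqref{toW} to it and to $f$ gives \eqref{transfer}.

\subsection{The limit law}

By \eqref{toW}, it remains to show that $(W_n-\E W_n)/b_n\tod Z_\alpha$. The characteristic function of the left side is the exponential of
\[
n\int\big(e^{itw/b_n}-1-itw/b_n\big)g_n(w)\,dw .
\]
For $\alpha<1$, substitute $w=b_nu$. By Lemma \ref{lem:geo}(i) and dominated convergence, the expression tends to $\log\E[e^{itZ_\alpha}]$.

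For $\alpha=1$, the range $w>b_n$ contributes $O(n/b_n^2)=o(1)$. By Taylor's formula, the range $w\le b_n$ contributes
\[
-\frac{t^2n}{2b_n^2}\int_1^{b_n}w^2g_n(w)\,dw+O\Big(\frac n{b_n^2}\Big)=-\frac{t^2}{2}\cdot\frac{2\log b_n}{\log n}+o(1)\to-\frac{t^2}2 .
\]
This proves \eqref{stable} and completes the proof of Theorem \ref{thm:heavy}.\qed

\subsection{Growth rates of the variance}

Let $f$ be regular with $c_f\ne0$. Taking $k_n(w)=c_fw$ and $\eps=c_f^2/4$ in \eqref{unif} shows that $|h_n(w)|\ge|c_f|w/2$ on $[w_0,\delta n]$. On this interval $g_n(w)\ge cw^{-a-1}$. So \eqref{poinc} and \eqref{fourth} give
\[
cn\int_{w_0}^{\delta n}w^{1-a}dw\le\Var F_n\le Cn\int_1^{n/\nu}w^{1-a}dw ,
\]
which yields the three orders of growth. For $\alpha=1$, Lemma \ref{lem:geo}(i) gives
\[
\Var W_n=n\int w^2g_n(w)\,dw=(2+o(1))\,n\log n,
\]
and the constant $2c_f^2$ follows from \eqref{Uvar}. The last assertion of Theorem \ref{thm:var} follows from \eqref{stable}, because $1/a<(3-a)/2$ for $a\in(1,2)$.\qed

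\section{Preparing for the proof of Theorem \ref{thm:clt}}

Suppose that resampling any one of $\Lambda/v$ blocks of independent variables changes a function by at most $K\sqrt v$. The Efron--Stein inequality bounds its variance by $K^2\Lambda$. The next result says that the variance is much smaller if the same holds for many values of $v$.

\begin{proposition}\label{prop:multi}
There is a universal sequence $\eps_M\to0$ with the following property. Let $\Xi$ be a square integrable function of finitely many independent random elements $(\omega_i)_{i\in I}$. Let $\B_0,\dots,\B_M$ be partitions of $I$, each refining the next. Let $v_0,\dots,v_M>0$ satisfy $v_{k+1}\ge2v_k$ and $|\B_k|v_k\le\Lambda$. Suppose that for each $k$ and each $B\in\B_k$ there are a function $\Xi_B$ of $(\omega_i)_{i\notin B}$ and a random variable $Y_B$ such that
\[
|\Xi-\Xi_B|\le Y_B,\qquad\E Y_B\le K\sqrt{v_k},\qquad\Var Y_B\le\frac{K^2v_k}{k+1}.
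\]
Then $\Var\Xi\le\eps_MK^2\Lambda$.
\end{proposition}

\subsection{Bounded variables which are nearly independent sums}

\begin{lemma}\label{lem:gauss}
Let $A>0$, $\delta\in(0,1)$ and $\tau:=\P(N\ge2/\delta)$. Let $H$ be a finite sum of independent centred variables, each bounded in absolute value by $\delta\tau A/2$. Then every random variable $X$ with $|X|\le A$ satisfies
\[
\E X^2\le2\delta^2A^2+\tau^{-1}\E[(X-H)^2].
\]
\end{lemma}

\begin{proof}
Put $s^2:=\E H^2$. If $s\le\delta A$, use $\E X^2\le2s^2+2\E[(X-H)^2]$ and $\tau\le1/2$.

Let $s>\delta A$. By the Berry--Esseen theorem for non-identically distributed summands, whose constant is below $1$ \cite{Shev}, the distribution functions of $H/s$ and $N$ differ by at most $\delta\tau A/(2s)\le\tau/2$. Hence
\[
\P(|H|\ge2A)\ge2\P(N\ge2A/s)-\tau\ge\tau .
\]
It follows that $\E[(X-H)^2]\ge\tau A^2\ge\tau\E X^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:multi}}

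We may take $K=1$. For $B\subset I$ let $\E_B$ denote integration over $(\omega_i)_{i\in B}$, and put
\[
\Delta_B:=\Xi-\E_B\Xi,\qquad\Sigma_k:=\sum_{B\in\B_k}\|\Delta_B\|^2 .
\]

For $B\in\B_k$ write $\Xi-\Xi_B=X'+X''$, where $X'$ is the truncation of $\Xi-\Xi_B$ to $[-\sqrt{v_k},\sqrt{v_k}]$. Then $|X''|\le(Y_B-\E Y_B)_+$. Put $\Delta'_B:=X'-\E_BX'$ and $\Delta''_B:=X''-\E_BX''$. Then $\Delta_B=\Delta'_B+\Delta''_B$, both terms are annihilated by $\E_B$, and
\begin{equation}\label{trunc}
|\Delta'_B|\le2\sqrt{v_k},\qquad\|\Delta'_B\|^2\le v_k,\qquad\|\Delta''_B\|^2\le\frac{v_k}{k+1}.
\end{equation}
In particular $\Sigma_k\le4\Lambda$.

Let $\Xi=\sum_{S\subset I}\Xi^S$ be the orthogonal Hoeffding decomposition \cite{ES}, in which $\Xi^S$ depends only on $(\omega_i)_{i\in S}$ and $\E_{\{i\}}\Xi^S=0$ for $i\in S$. The function $\Delta_B$ is the sum of the $\Xi^S$ for which $S$ meets $B$. Hence
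\[
\Sigma_k=\sum_S\#\{B\in\B_k:B\cap S\ne\emptyset\}\,\|\Xi^S\|^2 ,
\]
and so
\begin{equation}\label{mono}
4\Lambda\ge\Sigma_0\ge\Sigma_1\ge\dots\ge\Sigma_M\ge\Var\Xi .
\end{equation}

Fix $j<k$ and $B\in\B_k$, and let $b$ range over the blocks of $\B_j$ contained in $B$. The function $\E_{B\setminus b}\Delta_b$ is the sum of the $\Xi^S$ with $\emptyset\ne S\cap B\subset b$. Thus $\Delta_B-\sum_b\E_{B\setminus b}\Delta_b$ is the sum of the $\Xi^S$ for which $S$ meets at least two of the blocks $b$. It follows that
\begin{equation}\label{deficit}
\Big\|\Delta_B-\sum_b\E_{B\setminus b}\Delta_b\Big\|^2\le\sum_b\|\Delta_b\|^2-\|\Delta_B\|^2 .
\end{equation}
Put $H_B:=\sum_b\E_{B\setminus b}\Delta'_b$. Given $(\omega_i)_{i\notin B}$, its summands are independent, centred, and bounded by $2\sqrt{v_j}$. The variables $\E_{B\setminus b}\Delta''_b$ are also conditionally independent and centred, so they are orthogonal. Summing \eqref{deficit} over $B$ and using \eqref{trunc}, we obtain
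\begin{equation}\label{approx}
\sum_{B\in\B_k}\|\Delta'_B-H_B\|^2\le3(\Sigma_j-\Sigma_k)+\frac{6\Lambda}{j+1}.
\end{equation}

Fix $\delta\in(0,1)$, let $\tau$ be as in Lemma \ref{lem:gauss}, and choose an integer $g$ with $2^{-g/2}\le\delta\tau/2$. Let $k=j+g$. Conditionally on $(\omega_i)_{i\notin B}$, Lemma \ref{lem:gauss} applies with $X=\Delta'_B$, $H=H_B$ and $A=2\sqrt{v_k}$. Take expectations, sum over $B$, and use \eqref{trunc} and \eqref{approx}. This gives
\[
\Sigma_k\le2\sum_{B\in\B_k}\|\Delta'_B\|^2+\frac{2\Lambda}{k+1}\le16\delta^2\Lambda+\frac1\tau\Big(6(\Sigma_j-\Sigma_{j+g})+\frac{14\Lambda}{j+1}\Big).
\]
For $M\ge10g$ there are at least $M/(4g)$ intervals $[j,j+g]$ in $[M/2,M]$ with integer endpoints and disjoint interiors. By \eqref{mono}, one of them has $\Sigma_j-\Sigma_{j+g}\le16g\Lambda/M$. Therefore
\[
\Var\Xi\le\Big(16\delta^2+\frac{96g+28}{\tau M}\Big)\Lambda .
\]
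Since $g$ and $\tau$ depend only on $\delta$, the proposition follows.\qed

\section{Proof of Theorem \ref{thm:clt}}

\subsection{Cells}

Radial projection from the boundary of the cube $[-\rho_n,\rho_n]^d$ onto $S_n$ is bi-Lipschitz, with constants depending only on $d$. Fix an integer $M$. Cut each face into $\lfloor2\rho_n/2^M\rfloor^m$ congruent $m$-dimensional cubes, and subdivide these dyadically $M$ times. This gives nested partitions into cubes of side $\ell_k\in[2^k,2^{k+1})$, $0\le k\le M$, and $\ell_M\to2^M$ as $n\to\infty$.

Let $\B_k$ be the set of projections of the cubes of side $\ell_k$. We call them \emph{cells}, and put $v_k:=\ell_k^m$. Then $|\B_k|v_k=2dn/\nu$. For $b\in\B_k$ and $t>0$ we have $\vol(b)\le Cv_k$ and
\begin{equation}\label{collar}
\begin{aligned}
\vol\{x\in S_n:\dist(x,\partial b)\le t\}&\le Ct(\ell_k+t)^{m-1},\\
\vol\{x\in b:\dist(x,\partial b)\le t\}&\le Ct\ell_k^{m-1}.
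\end{aligned}
\end{equation}
A point lies \emph{over} a set $b\subset S_n$ if its position is in $b$. Write $F[b]$ for the value of $f$ on the subgraph of $\G$ induced on the points over $b$. We decompose
\[
F_n=\sum_{B\in\B_M}F[B]+\Xi .
\]

\begin{lemma}\label{lem:blocks}
For fixed $M$ there is $\sigma_M\in[0,\infty)$ such that
\[
\frac1n\sum_{B\in\B_M}\Var F[B]\to\sigma_M^2,\qquad\frac1{\sqrt n}\sum_{B\in\B_M}(F[B]-\E F[B])\tod\sigma_MN .
\]
\end{lemma}

\begin{proof}
The variables $F[B]$ are independent. Their fourth moments are bounded uniformly in $n$ and $B$, because the number of points over $B$ is Poisson with bounded mean. By Lyapunov's theorem it suffices to prove the first limit.

Let $u$ be an interior point of a face of $[-1,1]^d$, and let $B_n(u)$ be the cell containing the projection of $\rho_nu$. Parametrise its cube affinely by $[0,1)^m$. The cube has bounded size while $\rho_n\to\infty$. So the Jacobian of the parametrisation of $B_n(u)$ converges to a constant. The distance between the images of $z$ and $z'$ converges to $|T_u(z-z')|$, for an injective linear map $T_u$.

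By Lemma \ref{lem:geo}(i), the intensity of the points over $B_n(u)$ converges in $L^1([0,1)^m\times[1,\infty))$. By Lemma \ref{lem:geo}(ii), the adjacency relation converges for almost every pair of points. Hence the graph over $B_n(u)$ converges in total variation, and $\Var F[B_n(u)]$ converges.

Finally, $n^{-1}\sum_B\Var F[B]$ equals $|\B_M|/n$ times the average of $\Var F[B_n(u)]$ over $u$. The first factor converges, and the second converges by dominated convergence.
\end{proof}

We shall prove in each of the cases (a), (b) and (c) that
\begin{equation}\label{goal}
\eta_M^2:=\limsup_{n\to\infty}\frac{\Var\Xi}{n}\to0\qquad\text{as }M\to\infty .
\end{equation}
This suffices. Indeed, by Lemma \ref{lem:blocks}, every limit point of $(\Var F_n/n)^{1/2}$ is within $\eta_M$ of $\sigma_M$. So this sequence converges to some finite $\sigma$, and $\sigma_M\to\sigma$. For real $t$, every limit point of $\E\exp(it(F_n-\E F_n)/\sqrt n)$ is within $|t|\eta_M$ of $\exp(-\sigma_M^2t^2/2)$. Letting $M\to\infty$ gives the central limit theorem. The positivity of $\sigma$ is Lemma \ref{lem:lower}.

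\subsection{The cost of separating a cell}

\begin{lemma}\label{lem:cut}
Let $m\in\{1,2\}$ and $b\in\B_k$, and write $\ell=\ell_k$ and $v=v_k$. Call an edge \emph{crossing} if exactly one of its endpoints lies over $b$.
\begin{enumerate}
\item[(i)] If $\alpha>1$, the number $X_b$ of crossing edges satisfies $\E X_b\le C\sqrt v$ and $\Var X_b\le Cv/(k+1)$.
\item[(ii)] If $\alpha>1/2$, there is a deterministic region $T_b$ with $\mu_n(T_b)\le C\sqrt v$ which contains an endpoint of every crossing edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Both endpoints of a crossing edge with weights $w,w'$ are within distance $4(ww')^{1/m}$ of $\partial b$.

(i) Here $a>2$. By \eqref{collar} and the Mecke formula,
\[
\E X_b\le C\ell^{m-1}\int_1^\infty\!\!\int_1^\infty(ww')^{1+1/m}(ww')^{-a-1}dw\,dw'\le C\ell^{m-1}\le C\sqrt v .
\]
For an added point $p=(x,w)$, the variable $D_pX_b$ is Poisson. Call its mean $\beta(x,w)$. We have $\int\beta\,d\mu_n=2\E X_b$, and $\beta(x,w)\le Cw$ by \eqref{nbrs}. Moreover
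\[
\int_{S_n}\beta(x,w)\,dx\le Cvw .
\]
For $x\in b$ this follows from $\vol(b)\le Cv$. For $x\notin b$, note that a point of weight $w'$ over $b$ is adjacent to $(x,w)$ for a set of $x$ of volume at most $Cww'$. Now apply \eqref{poinc}, splitting the integral of $\beta^2$ at $w=v^{1/4}$:
\[
\Var X_b\le\int(\beta+\beta^2)\,d\mu_n\le Cv^{1/4}\E X_b+Cv\int_{v^{1/4}}^\infty w^{1-a}dw\le C\big(v^{3/4}+v^{1-(a-2)/4}\big).
\]
Since $v\ge2^k$, this is at most $Cv/(k+1)$.

(ii) Here $a>1$. Put $w_*:=\sqrt v$ and
\[
T_b:=\{(x,w):x\in b,\ w>w_*\}\cup\big\{(x,w):\dist(x,\partial b)\le4\big(w\min(w,w_*)\big)^{1/m}\big\}.
\]
Consider a crossing edge. If its endpoint over $b$ has weight above $w_*$, that endpoint is in the first set. Otherwise the lighter endpoint has weight at most $w_*$, and the heavier endpoint is in the second set.

The first set has measure at most $Cvw_*^{-a}\le C\sqrt v$. By \eqref{collar}, the second has measure at most
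\[
C\ell^{m-1}\int_1^{w_*}w^{2/m-a-1}dw+Cw_*\int_{w_*}^\infty w^{-a}dw .
\]
The last term is at most $Cw_*^{2-a}\le C\sqrt v$. For $m=2$ the first integral is bounded, and $\ell=\sqrt v$. For $m=1$ its integrand is at most $1$, so the first term is at most $Cw_*=C\sqrt v$.
\end{proof}

\subsection{The cases (a) and (b)}

We apply Proposition \ref{prop:multi} to $\Xi$. The independent elements are the restrictions of $\Pn$ to the points over the cells of $\B_0$, and $\Lambda=2dn/\nu$.

Let $b\in\B_k$, and let $B\in\B_M$ be the cell containing $b$. Let $\Xi_b$ be the value of $\Xi$ after all points over $b$ have been deleted. Then
\[
\Xi-\Xi_b=\big(F[S_n]-F[b]-F[S_n\setminus b]\big)-\big(F[B]-F[b]-F[B\setminus b]\big).
\]
By additivity, each bracket vanishes when there is no crossing edge.

In case (a), deleting the crossing edges shows that each bracket is at most $KX_b$ in absolute value. We take $Y_b:=2KX_b$. In case (b), deleting the points in $T_b$ bounds each bracket by $2K|\Pn\cap T_b|$. We take $Y_b:=4K|\Pn\cap T_b|$, and note that $|\Pn\cap T_b|$ has mean and variance at most $C\sqrt{v_k}$.

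In both cases Lemma \ref{lem:cut} gives $\E Y_b\le C\sqrt{v_k}$ and $\Var Y_b\le Cv_k/(k+1)$, with $C$ independent of $M$ and $n$. Proposition \ref{prop:multi} yields $\Var\Xi\le C\eps_Mn$, which proves \eqref{goal}.

\subsection{The case (c)}

Here $a>2$. Let $p=(x,w)$ lie over $B\in\B_M$. Then $D_p\Xi=D_pF_n-D_pF[B]$, so $|D_p\Xi|\le2K(1+\deg p)$ and $\E[(D_p\Xi)^4]\le Cw^4$. By locality, $D_p\Xi=0$ unless some vertex within graph distance $J$ of $p$ does not lie over $B$.

Fix $L\ge1$ and consider the upper bound for $\Var\Xi$ in \eqref{poinc}. Points with $w>L$ contribute at most $CnL^{2-a}$. By \eqref{collar}, points within distance $4JL^{2/m}$ of the boundary of their cell contribute at most $CnL^{2/m}2^{-M}$.

For any other $p$, a path of length at most $J$ which starts at $p$ and uses only weights at most $L$ stays over $B$. So $D_p\Xi\ne0$ requires a path of some length $j\le J$ from $p$ to a vertex of weight above $L$. By the Mecke formula and Lemma \ref{lem:geo}, the mean number of such paths is at most
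\[
\sum_{j=1}^JC^jw\Big(\int_1^\infty u^{1-a}du\Big)^{j-1}\int_L^\infty u^{-a}du\le CwL^{1-a}\le CL^{2-a}.
\]
The Cauchy--Schwarz inequality gives $\E[(D_p\Xi)^2]\le Cw^2L^{1-a/2}$ for these points. Altogether,
\[
\Var\Xi\le Cn\big(L^{1-a/2}+L^{2/m}2^{-M}\big).
\]
Letting $M\to\infty$ and then $L\to\infty$ proves \eqref{goal}. The proof of Theorem \ref{thm:clt} is complete.\qed

\appendix

\section{Proof of Lemma \ref{lem:geo}}\label{app:geo}

(i) We have $\sinh^m(\alpha r)=2^{-m}e^{\alpha mr}(1-e^{-2\alpha r})^m$, and the integral of this function over $[0,R]$ is $(1+o(1))2^{-m}e^{\alpha mR}/(\alpha m)$. The change of variables $w=e^{m(R-r)/2}$ gives
\[
e^{-\alpha m(R-r)}=w^{-a},\qquad\alpha m\,|dr|=\frac{a\,dw}{w},\qquad e^{-2\alpha r}=(\nu w/n)^{2a/m}.
\]
The formula follows.

(ii) By the hyperbolic law of cosines, points with radii $r,r'$ and relative angle $\theta\in[0,\pi]$ are adjacent if and only if
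\begin{equation}\label{cos}
2\sinh r\,\sinh r'\,\sin^2(\theta/2)\le\cosh R-\cosh(r-r').
\end{equation}
This condition holds at $\theta=0$ and is monotone in $\theta$. Since $|x-x'|=\rho_n\theta$, the threshold $t_n$ exists. Put
\[
z:=e^{(R-r-r')/2}=\frac{(ww')^{1/m}}{2\rho_n}.
\]
The right side of \eqref{cos} is at most $e^R/2$. If $r,r'\ge1$, then $\sinh r\ge e^r/3$ and $\sinh r'\ge e^{r'}/3$. So \eqref{cos} implies $\theta\le\pi\sin(\theta/2)\le3\pi z/2\le8z$. If $\min(r,r')<1$, then $8z\ge8e^{-1/2}>\pi\ge\theta$. In both cases $t_n\le8\rho_nz=4(ww')^{1/m}$.

If $ww'\le\delta_nn$, then $r+r'-R\to\infty$ uniformly. Each of $r$, $r'$ and $R-|r-r'|$ is at least $r+r'-R$. So \eqref{cos} reads $\sin^2(\theta/2)\le(1+o(1))z^2$, with $z\to0$. Hence $t_n=(2+o(1))\rho_nz=(1+o(1))(ww')^{1/m}$.\qed

\section{Proof of Corollary \ref{cor}}

All the listed functions are additive. We use two consequences of eigenvalue interlacing. For $\phi$ of bounded variation, $\tr\phi$ of a symmetric matrix changes by $O(1)$ when a row and the corresponding column are deleted. It also changes by $O(1)$ when a symmetric matrix of rank one is added. The implied constants depend only on $\phi$.

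\medskip
\noindent\emph{Part (i): regularity.} Adding an edge changes the Potts free energy by at most $|\beta|$, and each of the first five parameters by at most $2$. It changes $\mathbf L_G$ by a matrix of rank one. So all are edge-Lipschitz.

Let $G'$ arise from $G$ by splitting $v$. The numbers of edges, isolated vertices and components do not decrease. A dominating set of $G'$ projects to a dominating set of $G$. A cut or a spin configuration of $G$ lifts to one of $G'$ with the same value. So the domination number, the maximum cut and the free energy do not decrease either. The matrices $\mathbf L_G$ and $\mathbf L_{G'}$ have the same principal submatrix on the vertices of $G-v$, so $\tr\phi(\mathbf L_G)$ changes by $O(1)$.

\medskip
\noindent\emph{Part (i): the hub constants.} Let $p$ have weight $w$ as in Proposition \ref{prop:hub}. Let $I_p$ be the number of neighbours of $p$ which are isolated in $\G$. The Mecke formula, \eqref{meandeg} and dominated convergence give $\E I_p=(\iota+o(1))w$, where
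\[
\iota:=\lambda V_ma\int_1^\infty u^{-a}e^{-\kappa u}du>0 .
\]
\begin{itemize}
\item For the number of edges $c_f=\kappa$, and for the number of isolated vertices $c_f=-\iota$.
\item For the number of components $D_pF_n\le1-I_p$. The same holds for the domination number, since in a dominating set $p$ can replace all its previously isolated neighbours. So $c_f\le-\iota$ in both cases.
\item For the maximum cut $D_pF_n\ge\frac12\deg p$, so $c_f\ge\kappa/2$.
\item For the Potts model with $\beta>0$, some colour appears on at least a fraction $1/q$ of the neighbours of $p$. So $D_pF_n\ge(\beta/q)\deg p$, and $c_f>0$. For $\beta<0$, the isolated vertices carry independent uniform spins. So $D_pF_n\le\log q+I_p\log\big((q-1+e^\beta)/q\big)$, and $c_f<0$.
\item Deleting the row and column of $p$ from the Laplacian of $\G+p$ leaves $\mathbf L_{\G}$ plus the diagonal indicator matrix of the neighbours of $p$. The previously isolated neighbours form $1\times1$ blocks, whose eigenvalues move from $0$ to $1$. The eigenvalues of the remaining block do not decrease. So $D_pF_n\ge(\phi(1)-\phi(0))I_p-O(1)$, and $c_f>0$.
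\end{itemize}
The limit laws now follow from Theorems \ref{thm:heavy} and \ref{thm:clt}(a). For $\alpha>1$, non-degeneracy follows from Theorem \ref{thm:var}.

\medskip
\noindent\emph{Part (ii).} Deleting a vertex changes each of the first four parameters by at most $1$, the logarithm of the number of independent sets by at most $\log2$, and the rank by at most $2$. By interlacing it changes $\tr\phi(\mathbf A_G)$ by $O(1)$. So Theorem \ref{thm:clt}(b) applies. Each of the first six parameters is non-zero on $\mathsf K_3$. The last equals $\phi(0)$ on $\mathsf K_1$ and $\phi(1)+\phi(-1)$ on $\mathsf K_2$. This gives the stated non-degeneracy.\qed

\end{document}
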